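\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Solvability of mixed spectral problems]{Solvability of mixed spectral problems for Sturm--Liouville operators with singular potentials}
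\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the mixed inverse problem, a potential from $W_2^{-1}(0,1)$ is given on $(0,a)$ together with the eigenvalues whose indices form an infinite set $S$. We give a solvability criterion and parametrize the solutions for every $a$ and every $S$. This extends a theorem of Hryniv and Mykytyuk, in which $a=\frac12$ and the whole spectrum is given. For $a\le\frac12$ we also find all sets $S$ for which the data can be prescribed arbitrarily. For $a>\frac12$ we do so among the progressions $k\bZ_+$ and among the sets of lower uniform density less than $1-a$.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a selfadjoint operator in $L_2(0,1)$ generated by the expression $-d^2/dx^2+q$, with $q\in W_2^{-1}(0,1)$, and by separated boundary conditions. Suppose that we are given the condition at $x=0$, the potential on an interval $(0,a)$, and numbers $z_n$, $n\in S\subset\bZ_+$, that are meant to be eigenvalues of $T$. Does such an operator exist? This is the existence question for the mixed spectral problem. The case $a=\frac12$, $S=\bZ_+$ is the half-inverse problem.

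Our first aim is to answer this question for all $a$ and all infinite $S$. Our second aim is to find the sets $S$ for which the answer is positive whatever the data.

Uniqueness is well understood. Hochstadt and Lieberman~\cite{HL} proved it for the half-inverse problem, and Gesztesy and Simon~\cite{GS} for other $a$ and parts of the spectrum. Horv\'ath~\cite{Ho} related it to completeness of exponential systems; see also \cite{MP,BBP}. Completeness criteria covering potentials in $W_2^{-1}$ are given in~\cite{CB}.

Less is known about existence. Sakhnovich~\cite{Sa} solved the half-inverse problem for small data. Andersson~\cite{An} stated that it is always soluble. Hryniv and Mykytyuk~\cite{HM} refuted this and proved the theorem that we extend: the half-inverse problem is soluble in $W_2^{-1}$ if and only if the terms of one sequence, found by expanding a known function in a Riesz basis, are positive. For regular potentials, other conditions were obtained by Martinyuk and Pivovarchik~\cite{MPi} and by Wei, Hu and Xiang~\cite{WHX}. The closest results on general subspectra are those of Bondarenko~\cite{Bo1,Bo2} and of Chitorkin and Bondarenko~\cite{CB}. They reduce the problem to linear equations for the Cauchy data of the unknown part of the potential. When the system of functions in these equations is a basis, they obtain local solvability and, in~\cite{Bo2}, sufficient conditions for global solvability.

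We use the same linear reduction but assume neither a basis property nor completeness. We show that positivity at the given eigenvalues is the only further condition, except in certain explicitly described gaps between them. The proof is a counting argument in the spirit of the Hermite--Kakeya--Obreschkoff theorem.

We then determine how much of the spectrum must be left out to make Andersson's statement true. For example, every $k$th eigenvalue can be prescribed arbitrarily if and only if $a\le 1-1/k$. The endpoint case is an analogue of the theorem of Jones and Ruscheweyh~\cite{JR} that $N$ boundary values can be interpolated by a Blaschke product of degree at most $N-1$; see~\cite{SW} for smaller degrees.

Section~\ref{sec:form} contains the statements, and Section~\ref{sec:pairs} the facts about entire functions that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:half} and~\ref{thm:any} in Section~\ref{sec:free}. Both sections end with a counterexample. One lemma is proved in Appendix~\ref{sec:app}.

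\section{Formulation of the main results}\label{sec:form}

Throughout, $a\in(0,1)$, $b:=1-a$, $z=\la^2$, and a dot denotes $d/dz$. For $\si\in\Re L_2(0,1)$ put $y^{[1]}:=y'-\si y$ and $\ell_\si(y):=-(y^{[1]})'-\si y'$, so that $q=\si'$. For $h\in\bR$ let $T_{\si,h}$ be the operator generated by $\ell_\si$ and the conditions
\[
 y^{[1]}(0)=0,\qquad y^{[1]}(1)=hy(1).
\]
It is selfadjoint, and its eigenvalues $z_0<z_1<\dots$ satisfy $(\sqrt{z_n}-\pi n)\in\ell_2$; see \cite{SS,HM}. Negative eigenvalues are allowed.

Let $S\subset\bZ_+$ be infinite. We denote by $\fL_S$ the set of strictly increasing real sequences $(z_n)_{n\in S}$ such that
\[
 \la_n:=\sqrt{z_n}=\pi n+\mu_n,\qquad (\mu_n)\in\ell_2.
\]
Given $\si_0\in\Re L_2(0,a)$ and $(z_n)\in\fL_S$, the \emph{mixed problem} is to find an extension $\si$ of $\si_0$ and a number $h$ such that $z_n$ is the $n$th eigenvalue of $T_{\si,h}$ for each $n\in S$.

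Let $y(x,z)$ solve $\ell_{\si_0}(y)=zy$ with $y(0)=1$, $y^{[1]}(0)=0$, and put
\[
 A_0(z):=y(a,z),\qquad B_0(z):=-y^{[1]}(a,z).
\]
Let $\vt_0$ be the continuous argument of $A_0+iB_0$ on $\bR$ with $\vt_0(-\infty)=-\pi/2$; it is strictly increasing. The data determine the angles
\[
 \theta_n:=\pi n-\vt_0(z_n),\qquad n\in S.
\]
The points $z_n$ divide $\bR$ into open intervals, which we call \emph{gaps}. The \emph{step} of a gap $(z_n,z_{n'})$ is $\theta_{n'}-\theta_n$, and the step of the gap $(-\infty,z_n)$ is $\theta_n+\pi/2$. A gap is \emph{long} if its step exceeds $\pi$. The gaps $(-\infty,z_0)$ and $(z_n,z_{n+1})$ are never long. By Lemma~\ref{lem:turns}, only finitely many gaps with $n'-n<1/b$ are long.

Let $\cC_b$ and $\cS_b$ be the real Hilbert spaces of entire functions of $z$ of the respective forms
\begin{equation}\label{eq:spaces}
 \int_0^b f(t)\cos\la t\,dt,\qquad c+\la\int_0^b g(t)\sin\la t\,dt,
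\end{equation}
where $f,g\in\Re L_2(0,b)$ and $c\in\bR$. Put $\cX:=\cC_b\oplus\cS_b$ and $X^0:=(\cos b\la,\la\sin b\la)$. If $u$ solves $\ell_\si(u)=zu$ on $(a,1)$ with $u(1)=1$, $u^{[1]}(1)=h$, then the pair
\[
 X_{\si,h}:=\bigl(u(a,z),\,u^{[1]}(a,z)\bigr)
\]
lies in $X^0+\cX$. Finally, let $\Pi$ be the set of $(A,B)\in X^0+\cX$ such that, for all $n\in S$,
\begin{equation}\label{eq:LP}
 A(z_n)\sin\theta_n=B(z_n)\cos\theta_n,\qquad
 A(z_n)\cos\theta_n+B(z_n)\sin\theta_n>0 .
\end{equation}
These are linear equations and inequalities for $(f,g,c)$, so $\Pi$ is convex.

\begin{theorem}\label{thm:main}
Let $a\in(0,1)$, $\si_0\in\Re L_2(0,a)$, and $(z_n)\in\fL_S$.
\begin{itemize}
\item[(i)] The map $(\si,h)\mapsto X_{\si,h}$ is a bijection from the set of solutions of the mixed problem onto the set of $(A,B)\in\Pi$ with the following property:
\begin{itemize}
\item[(W)] on each long gap, $A+iB$ has no zeros and the increment of its argument equals the step.
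\end{itemize}
\item[(ii)] In particular, if no gap is long, the problem is soluble if and only if the linear system~\eqref{eq:LP} is consistent. The solutions are then parametrized by the convex set $\Pi$.
\item[(iii)] If the problem is soluble, the set in \textup{(i)} is open in an affine space. The dimension of this space is the codimension $d$ in $L_2(0,2b)$ of the closed span of $\la_n^{-1}\sin\la_nx$, $n\in S$, $n>\min S$. Thus the solution is unique if and only if $d=0$.
\end{itemize}
\end{theorem}

For $S=\bZ_+$ no gap is long, so (ii) applies for every $a$. If also $a=\frac12$, then $d=0$, and we obtain an equivalent form of \cite[Theorem~2.1]{HM}. Condition (W) cannot be omitted in general (Example~\ref{ex:W}). The uniqueness assertion in (iii) is a version of the results of \cite{Ho,CB}.

We turn to existence without conditions on the data. The $n$th eigenvalue of any extension is less than the $n$th zero of $A_0$. We therefore ask only that the given numbers be eigenvalues; by the asymptotics, all but finitely many of them keep their indices.

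\begin{definition}
The set $S$ is \emph{free} (for the given $a$) if for every $\si_0\in\Re L_2(0,a)$ and every $(z_n)\in\fL_S$ there are an extension $\si$ of $\si_0$ and a number $h\in\bR$ such that all $z_n$ are eigenvalues of $T_{\si,h}$.
\end{definition}

\begin{theorem}\label{thm:half}
\begin{itemize}
\item[(i)] For $a<\frac12$, the set $S$ is free if and only if $\bZ_+\setminus S$ is infinite.
\item[(ii)] For $a=\frac12$, the set $S$ is free if and only if either $\bZ_+\setminus S$ contains infinitely many pairs of consecutive integers, or
\begin{equation}\label{eq:count}
 \#(S\cap[0,n])\le\frac{n+3}2\qquad\text{for all large }n.
\end{equation}
\end{itemize}
\end{theorem}

For general $a$ we use the uniform densities
\[
 D^+(S):=\lim_{r\to\infty}\sup_{m\ge0}\frac{\#(S\cap[m,m+r))}{r},\qquad
 D^-(S):=\lim_{r\to\infty}\inf_{m\ge0}\frac{\#(S\cap[m,m+r))}{r}
\]
and the following condition:
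\begin{itemize}
\item[(R)] for some $N$, the functions $\sin\pi nx$, $n\in S$, $n\ge N$, form a Riesz sequence in $L_2(0,2b)$.
\end{itemize}
It always holds for $a\le\frac12$. By the density theorems for Riesz sequences of exponentials \cite{Be,La}, it holds if $D^+(S)<2b$ and fails if $D^+(S)>2b$.

\begin{theorem}\label{thm:any}
Let $a\in(0,1)$.
\begin{itemize}
\item[(i)] If $S$ is free, then \textup{(R)} holds and $n'-n\ge1/b$ for infinitely many pairs $n<n'$ of neighbouring elements of $S$.
\item[(ii)] If $D^-(S)<b$, then $S$ is free if and only if \textup{(R)} holds.
\item[(iii)] The progression $k\bZ_+$ is free if and only if $a\le1-1/k$.
\end{itemize}
\end{theorem}

For comparison, Theorem~\ref{thm:main}(iii) shows that every $k$th eigenvalue determines the operator if and only if $a\ge1-1/(2k)$.

Theorem~\ref{thm:half} suggests that, for every $a$, the conditions in Theorem~\ref{thm:any}(i) are sufficient once $\ge$ is replaced by $>$. Example~\ref{ex:five} disproves this. We do not obtain a full description of the free sets with $a>\frac12$ and $D^-(S)\ge b$.

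\section{Characteristic pairs}\label{sec:pairs}

We denote the components of a pair $Y$ by $A_Y$, $B_Y$, and those of a pair $X$ by $A$, $B$. Put $[X,Y]:=AB_Y-BA_Y$.

By the Paley--Wiener theorem, a real entire function $F$ lies in $\cC_b$ (in $\cS_b$) exactly when $F(\la^2)$ has exponential type at most $b$ and $F(\la^2)$ (respectively, $F(\la^2)/(1+|\la|)$) is in $L_2(\bR)$. Hence $\cos b\la+\cC_b\subset\cS_b$. Also, if a pair from $\cX$ or $X^0+\cX$ vanishes at $t\in\bR$, its quotient by $z-t$ lies in $\cX$.

The Riemann--Lebesgue lemma gives, uniformly for $Y$ in compact subsets of $\cX$,
\begin{equation}\label{eq:small}
 |A_Y|+\frac{|B_Y|}{1+|\la|}=o\bigl(e^{b|\Im\la|}\bigr),\qquad|\la|\to\infty.
\end{equation}
By the usual Rouch\'e argument (see \cite[Section~3]{HM2}), for $X\in X^0+\cX$ the zeros $\xi_k$ of $A$ and $\zeta_k$ of $B$, counted with multiplicity, can be numbered by $k\in\bZ_+$ so that
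\begin{equation}\label{eq:zeros}
 \bigl(\sqrt{\xi_k}-\pi(k+\tfrac12)/b\bigr)\in\ell_2,\qquad
 \bigl(\sqrt{\zeta_k}-\pi k/b\bigr)\in\ell_2 .
\end{equation}

Let $\cP$ be the set of all pairs $X_{\si,h}$. We rely on the following known result.

\begin{proposition}\label{pro:two}
We have $\cP\subset X^0+\cX$. For any real numbers $\zeta_0<\xi_0<\zeta_1<\xi_1<\dots$ satisfying \eqref{eq:zeros} there is exactly one $(\si,h)\in\Re L_2(a,1)\times\bR$ for which $\xi_k$ and $\zeta_k$ are the zeros of the first and second components of $X_{\si,h}$.
\end{proposition}

The inclusion comes from the transformation operators of \cite{HMtr}; see also \cite[Section~3]{CB}. The second assertion is the two-spectra theorem of \cite[Section~5]{HM2}, applied to $-\si(1-x)-h$ on $(0,b)$ after rescaling and shifting the spectral parameter. By reflection, the results of this section also hold for $(A_0,B_0)$, with $a$ in place of $b$.

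A \emph{Nevanlinna pair} is a pair $(A,B)$ of real entire functions without common zeros such that $\Im(B/A)>0$ in the upper half-plane $\bC_+$. For such a pair the zeros of $A$ and $B$ are real, and $A\dot B-B\dot A>0$ on $\bR$.

\begin{lemma}\label{lem:P}
For $X\in X^0+\cX$ the following are equivalent:
\textup{(a)} $X\in\cP$;
\textup{(b)} $X$ is a Nevanlinna pair;
\textup{(c)} all zeros of $B$ are real, and $A\dot B>0$ at each of them.
In particular, $\cP$ is invariant under $(A,B)\mapsto(A,B+\kappa A)$, $\kappa\in\bR$.
\end{lemma}

\begin{proof}
The Lagrange identity $\Im(B\bar A)=\Im z\int_a^1|u|^2$ and uniqueness for the Cauchy problem give (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is clear.

Under (c), $A$ has a zero in each interval $(\zeta_k,\zeta_{k+1})$, and by \eqref{eq:zeros} it has no others. Proposition~\ref{pro:two} gives a pair in $\cP$ with the same zeros. The two pairs coincide, since their components have order $\frac12$ and the same asymptotics as $z\to-\infty$.
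\end{proof}

\begin{lemma}\label{lem:open}
\textup{(a)} If $X_j\to X$ in $X^0+\cX$, there is $R$ such that, for large $j$, condition \textup{(c)} of Lemma~\ref{lem:P} holds for the zeros of $B_{X_j}$ in $|z|\ge R$.

\textup{(b)} The set $\cP$ is open in $X^0+\cX$. Each of its boundary points equals $pU$, where $U$ is a Nevanlinna pair and $p$ is a nonconstant real polynomial with real zeros.
\end{lemma}

\begin{proof}
By \eqref{eq:small} and Rouch\'e's theorem, the large zeros of $B_{X_j}$ lie one in each small disc about the points $\la=\pi k/b$. They are real by symmetry, and the signs there are those of $X^0$. This proves (a). Together with continuity of simple zeros, it shows that $\cP$ is open.

If $X$ is a limit of points of $\cP$, then the zeros of $A$ are real by Hurwitz's theorem. The function $B/A$ is nonconstant, so $\Im(B/A)>0$ in $\bC_+$. By \eqref{eq:zeros}, $A$ and $B$ have finitely many common zeros, and they have at least one unless $X\in\cP$.
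\end{proof}

For $X\in\cP$ let $\vt_X$ be the continuous argument of $A+iB$ on $\bR$ with $\vt_X(-\infty)=-\pi/2$. Put $V:=(A_0,-B_0)$ and, for any pair $X$,
\[
 \Delta_X:=[V,X]=A_0B+B_0A.
\]
For $X=X_{\si,h}$ this is the Wronskian of $y$ and $u$. On $\bR$ it is a positive multiple of $\sin(\vt_0+\vt_X)$. Therefore the $n$th eigenvalue of $T_{\si,h}$ is the root of
\begin{equation}\label{eq:phase}
 \vt_0(z)+\vt_X(z)=\pi n .
\end{equation}
For a discrete set $Z\subset\bR$ we write
\[
 \cA(Z):=\{X\in X^0+\cX\mid\Delta_X|_Z=0\},\qquad
 \cT(Z):=\{Y\in\cX\mid\Delta_Y|_Z=0\}.
\]

\begin{lemma}\label{lem:dim}
If $X\in\cP\cap\cA(Z)$, then $Y\mapsto[X,Y]$ maps $\cT(Z)$ bijectively onto $\{F\in\cS_{2b}\mid F|_Z=0\}$.
\end{lemma}

\begin{proof}
On $Z$ the nonzero vectors $X$ and $V$ are parallel. So it suffices to show that the map is a bijection $\cX\to\cS_{2b}$. It takes values in $\cS_{2b}$ by the Paley--Wiener theorem.

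For $F\in\cS_{2b}$, the equation $[X,Y]=F$ forces $A_Y(\xi_k)=-F(\xi_k)/B(\xi_k)$. These numbers form an $\ell_2$-sequence, and the functions $\cos\sqrt{\xi_k}\,t$ form a Riesz basis of $L_2(0,b)$ (cf.~\cite{HV}). Hence there is exactly one such $A_Y\in\cC_b$. Then $B_Y=(F+BA_Y)/A$ is entire. It lies in $\cS_b$ because $|A|\asymp e^{b|\Im\la|}$ for large $|\Im\la|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first justify the remark on long gaps made in Section~\ref{sec:form}.

\begin{lemma}\label{lem:turns}
Let $j\ge1$ and $i$ be integers with $aj>i$. Then $\vt_0(z_{n+j})-\vt_0(z_n)>\pi i$ for all large $n$ with $n,n+j\in S$. In particular, if $j<1/b$, only finitely many gaps $(z_n,z_{n+j})$ are long.
\end{lemma}

\begin{proof}
For $\la\in[\la_n,\la_{n+j}]$ we have $A_0+iB_0/\la_n=e^{ia\la}+o(1)$. So the argument of this function grows by $\pi aj+o(1)>\pi i$. Multiplying the imaginary part by a positive constant does not change the number of completed half-turns. For the last assertion take $i=j-1$.
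\end{proof}

\begin{lemma}\label{lem:key}
If $X\in\Pi$ satisfies \textup{(W)}, then $X\in\cP$ and $\vt_X(z_n)=\theta_n$ for all $n\in S$.
\end{lemma}

\begin{proof}
Call $\ga\in(-\pi/2,\pi/2)$ \emph{regular} if $\ga\not\equiv\theta_n\pmod\pi$ for all $n\in S$. Only countably many $\ga$ are not regular. Fix a regular $\ga$ and put $B_\ga:=B\cos\ga-A\sin\ga$. This function is negative near $-\infty$. By \eqref{eq:LP}, $B_\ga(z_n)$ has the sign of $\sin(\theta_n-\ga)$.

Let $I$ be a gap whose ends carry the angles $\theta$ and $\theta'$, with $\theta=-\pi/2$ at $-\infty$. Put
\[
 \nu(I):=\lfloor(\theta'-\ga)/\pi\rfloor-\lfloor(\theta-\ga)/\pi\rfloor .
\]
Then $B_\ga$ has at least $\nu(I)$ distinct zeros in $I$. For a long gap this follows from (W). For any other gap $\nu(I)\le1$, and $B_\ga$ changes sign when $\nu(I)=1$. The sum of $\nu(I)$ over the gaps to the left of $z_n$ is
\[
 M_n:=\lfloor(\theta_n-\ga)/\pi\rfloor+1.
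\]

Let $N_n$ be the number of zeros of $B_\ga$ with $\Re z<z_n$, counted with multiplicity. We claim that $N_n=M_n$ for large $n$. Since $(A,B_\ga/\cos\ga)\in X^0+\cX$, relation \eqref{eq:zeros} gives
\begin{equation}\label{eq:N}
 b\la_n/\pi-o(1)\le N_n\le b\la_n/\pi+1+o(1).
\end{equation}
Next, $M_n=n+1-N_n^0$, where $N_n^0=\lceil(\vt_0(z_n)+\ga)/\pi\rceil$ is the number of zeros of $B_0\cos\ga+A_0\sin\ga$ below $z_n$. The number $N_n^0$ obeys \eqref{eq:N} with $a$ in place of $b$. As $n=\la_n/\pi+o(1)$, it follows that $M_n$ obeys \eqref{eq:N} itself. Thus $|M_n-N_n|\le1$ for large $n$. Nonreal zeros come in pairs, so the sign of $B_\ga(z_n)$ equals both $-(-1)^{N_n}$ and $-(-1)^{M_n}$. The claim follows.

Consequently, for each regular $\ga$ all zeros of $B_\ga$ are real, and every gap $I$ contains exactly $\nu(I)$ of them.

The function $B/A$ is nonconstant. If it took a real or infinite value in $\bC_+$, then by the open mapping theorem it would take there a value $\tan\ga$ with $\ga$ regular. This is impossible. Hence $\Im(B/A)$ has constant sign in $\bC_+$. The sign is positive because $B/A\sim i\la$ as $z\to i\infty$.

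Suppose that $t$ is a common zero of $A$ and $B$. It is a zero of every $B_\ga$, so it is real. By \eqref{eq:LP} and (W), it lies in a gap $I$ that is not long. Choose $t'\in I\setminus\{t\}$ with $(B/A)(t')=\tan\ga$ for a regular $\ga$. Then $B_\ga$ has two zeros in $I$, although $\nu(I)\le1$. This contradiction and Lemma~\ref{lem:P} show that $X\in\cP$.

Finally, $\vt_X(z_n)\equiv\theta_n\pmod{2\pi}$ by \eqref{eq:LP}. The number of zeros of $B_\ga$ below $z_n$ equals both $\lfloor(\vt_X(z_n)-\ga)/\pi\rfloor+1$ and $M_n$. Hence $\vt_X(z_n)=\theta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:two} and \eqref{eq:phase}, the solutions correspond bijectively to the pairs $X\in\cP$ with $\vt_X(z_n)=\theta_n$ for $n\in S$. Such pairs lie in $\Pi$ and satisfy (W). Lemma~\ref{lem:key} gives the converse. This proves (i) and (ii).

Let $X$ correspond to a solution and put $Z:=\{z_n\}$. All pairs corresponding to solutions lie in $\cA(Z)=X+\cT(Z)$. A small ball about $X$ in this space lies in $\cP$. Along each of its radii, the value of the argument at $z_n$ is continuous and congruent to $\theta_n$ modulo $\pi$, hence constant. So the whole ball corresponds to solutions.

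The functions in $\cS_{2b}$ that vanish at $z_{\min S}$ are precisely
\[
 (z-z_{\min S})\int_0^{2b}v(x)\,\frac{\sin\la x}{\la}\,dx,\qquad v\in\Re L_2(0,2b).
\]
Hence $\dim\cT(Z)=d$ by Lemma~\ref{lem:dim}.
\end{proof}

The next example shows that one long gap is enough for the criterion in (ii) to fail.

\begin{example}\label{ex:W}
Let $a\ge\frac12$ and $S=\bN$, and take any $\si_0$. Put
\[
 U:=\Bigl(\frac{\cos b\la}{(\pi/2b)^2-z},\ -\frac{\sin b\la}{\la}\Bigr).
\]
The partial fraction expansion of $\la^{-1}\tan b\la$ shows that $U$ is a Nevanlinna pair. Let $z_1<z_2<\dots$ be the zeros of $\Delta_U$. Fix $t<z_1$ and put $X_1:=(t-z)U\in X^0+\cX$. Since $\Delta_{X_1}\in\la\sin\la+\cS_1$, we have $(z_n)\in\fL_S$. The argument of $A_U+iB_U$ at $z_n$ is $\theta_n-\pi$, so $X_1\in\Pi$. The only long gap is $(-\infty,z_1)$.

Suppose that $X\in\cP$ and that $\Delta_X$ vanishes at all $z_n$. Then $[X_1,X]\in\cS_{2b}\subset\cS_1$ vanishes at all zeros of $\Delta_{X_1}$. The quotient of these two functions is entire and tends to zero on large circles, so $[X_1,X]\equiv0$. Hence $A$ and $A_U$ have the same zeros, contrary to \eqref{eq:zeros}. Thus \eqref{eq:LP} is consistent, but the problem has no solution.
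\end{example}

\section{Proof of Theorems~\ref{thm:half} and~\ref{thm:any}}\label{sec:free}

For fixed $\si_0$, call a discrete set $Z\subset\bR$ \emph{realizable} if $\cP\cap\cA(Z)\ne\varnothing$. This means that $Z$ lies in the spectrum of some extension. We shall first realize a tail of the data and then insert the remaining points one at a time.

\begin{lemma}\label{lem:closure}
Suppose that $\dim\cT(Z)=\infty$ and that $\cA(Z)$ contains a pair $pU$, where $p$ is a real polynomial and $U$ is a Nevanlinna pair. Then $Z$ is realizable.
\end{lemma}

\begin{proof}
We may assume that $m:=\deg p\ge1$. Let $Z'$ be the set of points of $Z$ at which $\Delta_U=0$. The other points of $Z$ are zeros of $p$. Choose distinct real $t_1,\dots,t_m\notin Z'$ that include all these other points. Let $\tilde p$ be the polynomial with the zeros $t_j$ and the leading coefficient of $p$. For real polynomials $r$ of degree less than $m$ we have $rU\in\cT(Z')$. In particular, $\tilde pU\in\cA(Z)$.

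We claim that the vectors $Y(t_1),\dots,Y(t_m)\in\bR^2$ can be prescribed arbitrarily for $Y\in\cT(Z')$. The pairs $rU$ give arbitrary multiples of the vectors $U(t_j)$. So it suffices to find, for each $j$, a pair $Y$ such that $[U,Y]$ vanishes at all $t_i$ except $t_j$.

If $Y\in\cX$ and $[U,Y]\equiv0$, then $Y=rU$ with $r$ entire. By \eqref{eq:small}, $r$ is a polynomial of degree less than $m$. Since $\dim\cT(Z')=\infty$, there is therefore $Y\in\cT(Z')$ such that $[U,Y]\not\equiv0$ vanishes at all $t_i$. As long as $[U,Y](t_j)=0$, we have $Y(t_j)=cU(t_j)$ for some $c$, and we replace $Y$ by $(Y-cU)/(z-t_j)\in\cT(Z')$. Each replacement divides $[U,Y]$ by $z-t_j$. Finitely many of them prove the claim.

At the points $t_j\in Z$ the vectors $U$ and $V$ are not parallel. Hence we can choose $Y\in\cT(Z')$ with $\Delta_Y(t_j)=0$ for $t_j\in Z$ and with
\[
 \dot{\tilde p}(t_j)\,[U,Y](t_j)<0,\qquad j=1,\dots,m.
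\]
Then $X_\eps=(A_\eps,B_\eps):=\tilde pU+\eps Y$ lies in $\cA(Z)$. We show that $X_\eps\in\cP$ for small $\eps>0$.

The map $(A,B)\mapsto(A,B+\kappa A)$ preserves $\cP$ and the brackets. So for this purpose we may assume that $B_U(t_j)\ne0$ for all $j$. All zeros of $\tilde pB_U$ are then real and simple. We check condition (c) of Lemma~\ref{lem:P}. The large zeros of $B_\eps$ are covered by Lemma~\ref{lem:open}(a). Near a zero of $B_U$ the condition holds by continuity, as $\tilde p^{\,2}A_U\dot B_U>0$ there. At the zero of $B_\eps$ near $t_j$ we have $\tilde p=-\eps B_Y/B_U$. Hence $A_\eps=-\eps[U,Y]/B_U$ at this zero, and
\[
 A_\eps\dot B_\eps=-\eps\bigl(\dot{\tilde p}(t_j)[U,Y](t_j)+o(1)\bigr)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:insert}
Let $X\in\cP\cap\cA(Z)$. Each of the following conditions implies that $Z\cup\{t\}$ is realizable for every $t\in\bR$:
\begin{itemize}
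\item[(a)] $\dim\cT(Z)=\infty$, and there is $Y\in\cT(Z)$ such that $X+Y\notin\cP$ and no pair $X+sY$, $0\le s\le1$, vanishes at a point of $Z$;
\item[(b)] some $F\in\cS_b$ vanishes on $Z$ but not at all zeros of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take the least $s$ for which $X_*:=X+sY\notin\cP$. By Lemma~\ref{lem:open}(b), $X_*=pU$, where $p$ has a real zero $t_0$. By assumption $t_0\notin Z$. The pair $\frac{z-t}{z-t_0}X_*$ lies in $\cA(Z\cup\{t\})$, and Lemma~\ref{lem:closure} applies.

(b) We have $F\cdot\cC_b\subset\cS_{2b}$, so $\dim\cT(Z)=\infty$ by Lemma~\ref{lem:dim}. Let $A(\xi)=0\ne F(\xi)$ and put $Y:=(0,-B(\xi)F/F(\xi))$. Then $Y$ vanishes on $Z$ and $X+Y$ vanishes at $\xi$. Thus (a) holds.
\end{proof}

\begin{lemma}\label{lem:tail}
\textup{(a)} Assume \textup{(R)}, and take any $\si_0$ and $(z_n)\in\fL_S$. For large $N$ the set $Z_N:=\{z_n\mid n\ge N\}$ is realizable, and the operator $Y\mapsto(\Delta_Y(z_n)/\la_n)_{n\in S,\,n\ge N}$ maps $\cX$ boundedly onto $\ell_2$.

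\textup{(b)} If $S$ is free, then \textup{(R)} holds.
\end{lemma}

\begin{proof}
For $Y\in\cX$ with the parameters $f,g,c$ of \eqref{eq:spaces} put
\[
 \Phi_Y(\la):=\cos a\la\int_0^bg(t)\sin\la t\,dt+\sin a\la\int_0^bf(t)\cos\la t\,dt .
\]
The formula $w(b\pm t):=\frac12(\pm g(t)-f(t))$ defines an isomorphism $(f,g)\mapsto w\in\Re L_2(0,2b)$, and
\begin{equation}\label{eq:w}
 \Phi_Y(\pi n)=(-1)^n\int_0^{2b}w(x)\sin\pi nx\,dx .
\end{equation}

(a) The sequences $A_0(z_n)-\cos\pi an$, $B_0(z_n)/\la_n-\sin\pi an$, $\mu_n$ and $1/\la_n$ (for large $n$) are in $\ell_2$. Therefore $\Delta_Y(z_n)/\la_n=\Phi_Y(\pi n)+K_nY$ with functionals $K_n$ such that $\sum\|K_n\|^2<\infty$. By (R) and \eqref{eq:w}, the operator in question is onto for large $N$, and it has a right inverse bounded uniformly in $N$.

The sequence $\Delta_{X^0}(z_n)/\la_n$ is also in $\ell_2$. So $\cA(Z_N)$ contains pairs that tend to $X^0$ as $N\to\infty$. Since $X^0\in\cP$ and $\cP$ is open, $Z_N$ is realizable for large $N$.

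(b) Suppose that (R) fails. Then there are real unit vectors $c^{(k)}\in\ell_2$, $k\ge1$, with disjoint finite supports in $S\cap[16^k,\infty)$ such that
\[
 \Bigl\|\sum_nc^{(k)}_n\sin\pi nx\Bigr\|_{L_2(0,2b)}\le4^{-k}.
\]
Take $\si_0=0$ and $(\mu_n):=\sum_k2^{-k}c^{(k)}$. If these data are realized by $X^0+Y$, then $\sin\la_n+\Phi_Y(\la_n)=O(1/n)$. The derivative of $\Phi_Y$ tends to zero on $\bR$, so \eqref{eq:w} gives
\[
 \int_0^{2b}w(x)\sin\pi nx\,dx=-\mu_n(1+o(1))+O(1/n),\qquad n\in S.
\]
Multiplying by $c^{(k)}_n$ and summing over $n$, we get $2^{-k}(1+o(1))=O(4^{-k})$, a contradiction.
\end{proof}

The next lemma reduces the insertion of points to a problem that does not involve the data. We write $S-m_k\to S_\infty$ if, on each bounded interval, $S-m_k$ coincides with $S_\infty$ for large $k$. Every sequence of integers $m_k$ has a subsequence along which such a limit exists.

\begin{lemma}\label{lem:model}
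Assume \textup{(R)}, and let $S-m_k\to S_\infty$ for some integers $m_k\to+\infty$. Suppose that a function
\[
 H(x)=\int_0^{2b}\eta(s)e^{i\pi xs}\,ds,\qquad\eta\in L_2(0,2b),
\]
takes the value $-1$ in $\bC_+$, and that $H(n)\in(-1,\infty)$ for all $n\in S_\infty$. Then $S$ is free.
\end{lemma}

The proof is in Appendix~\ref{sec:app}. Two borderline cases need a separate argument.

\begin{lemma}\label{lem:border}
The set $S$ is free in each of the following cases:
\begin{itemize}
\item[(a)] $k=1/b$ is an integer, $S$ differs from $k\bZ_+$ by a finite set, and $\#(S\cap[0,n])\le n/k+1$ for large $n$;
\item[(b)] $a=\frac12$, $S$ differs from $2\bZ_++1$ by a finite set, and \eqref{eq:count} holds.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases (R) holds by orthogonality. Adding finitely many points to the data, we obtain an increasing sequence $Z=(\tau_j)_{j\ge0}$ such that $\sqrt{\tau_j}-\pi j/b$ in case (a), or $\sqrt{\tau_j}-\pi(2j-1)$ in case (b), is in $\ell_2$. All sufficiently remote tails of $Z$ are realizable by Lemma~\ref{lem:tail}.

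(a) By Proposition~\ref{pro:two}, $Z$ is the zero set of the second component $B_1$ of a pair in $\cP$. For $t\in Z$ the function $B_1/(z-t)\in\cS_b$ vanishes on $Z\setminus\{t\}$. By \eqref{eq:zeros}, it cannot vanish at all zeros of the first component of any pair in $\cP$. So Lemma~\ref{lem:insert}(b) adds the missing points one by one.

(b) By \eqref{eq:zeros}, $A_0$ has too few zeros to vanish on all of $Z$. Fix $t_*\in Z$ with $A_0(t_*)\ne0$. The set $Z':=Z\setminus\{t_*\}$ is the zero set of the first component $A_1$ of a pair in $\cP$. Arguing as in (a) with the functions $A_1/(z-t)$, $t\in Z'$, we find $X\in\cP\cap\cA(Z')$.

If some zero of $A$ is not a zero of $A_1$, then Lemma~\ref{lem:insert}(b) with $F=A_1$ adds $t_*$. Otherwise the zero set of $A$ is $Z'$, by \eqref{eq:zeros}. Then $(A,B+\kappa A)\in\cP\cap\cA(Z')$ for all real $\kappa$. As $A_0(t_*)A(t_*)\ne0$, one of these pairs lies in $\cA(Z)$.
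\end{proof}

The remaining necessary conditions come from counting eigenvalues.

\begin{lemma}\label{lem:obstr}
Let $\si_0=0$, and let $0<n_1<n_2<\dots$ belong to $S$. Suppose that, for each $j$, every extension whose spectrum contains $\pi^2n^2$ for all $n\in S\cap[n_j,n_{j+1}]$ has at least $n_{j+1}-n_j$ eigenvalues in $(\pi^2n_j^2,\pi^2n_{j+1}^2]$. If $S$ is free, then
\begin{equation}\label{eq:obstr}
 \#(S\cap[0,n_j])\le n_j+1-\lceil an_j-\tfrac12\rceil\qquad\text{for all }j.
\end{equation}
The supposition holds if the $n_j$ are neighbouring elements of $S$ and, for the data $z_n=\pi^2n^2$, none of the gaps between them is long.
\end{lemma}

\begin{proof}
The function $A_0=\cos a\la$ has $J:=\lceil an_j-\frac12\rceil$ zeros below $\pi^2n_j^2$. Put $z_n=\pi^2n^2$ for $n\ge n_j$. Place the other $z_n$ below $\pi^2n_j^2$ but above these $J$ zeros.

Consider an extension that realizes these data. For large $n$, the number $z_n$ is its $n$th eigenvalue. So, by the supposition, the index of $z_{n_j}$ is at most $n_j$. On the other hand, $\vt_0+\vt_X>\pi(J-1)$ at the smallest $z_n$. By \eqref{eq:phase}, the index of this eigenvalue is at least $J$. Hence $J+\#(S\cap[0,n_j])-1\le n_j$.

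Across a gap $(z_n,z_{n'})$ that is not long, $\vt_0$ grows by at least $\pi(n'-n-1)$, and $\vt_X$ grows strictly. The last assertion now follows from \eqref{eq:phase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
(i) Condition (R) is necessary by Lemma~\ref{lem:tail}(b). Suppose that all but finitely many differences $n'-n$ are at most an integer $g<1/b$. By Lemmata~\ref{lem:turns} and~\ref{lem:obstr}, a free $S$ would satisfy $\#(S\cap[0,n])\le bn+O(1)$. But $\#(S\cap[0,n])\ge n/g-O(1)$, a contradiction.

(ii) Assume (R) and choose $\beta$ with $D^-(S)<\beta<b$. The set $\Gamma:=S\cup(-\bN)$ has lower uniform density less than $\beta$. By Beurling's sampling theorem~\cite{Be}, there are entire functions $f_k$ of exponential type at most $\pi\beta$ with $\sup_\bR|f_k|=1$ and $\sup_\Gamma|f_k|\to0$.

Choose integers $m_k$ such that $|f_k|\ge\frac12$ somewhere in $[m_k,m_k+1]$. Along a subsequence, $\Gamma-m_k\to S_\infty$ and $f_k(\cdot+m_k)\to f\not\equiv0$ locally uniformly. The limit $f$ is bounded on $\bR$, has type at most $\pi\beta<\pi$, and vanishes on $S_\infty$. By Carlson's theorem, $S_\infty$ contains no half-line of integers, so $m_k\to+\infty$. For a suitable $c\in\bC$, Lemma~\ref{lem:model} applies to
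\[
 H(x):=c\,e^{i\pi bx}f(x)\,\frac{\sin\pi(b-\beta)x}{x},
\]
which vanishes on $S_\infty$.

(iii) Use (ii) if $kb>1$, Lemma~\ref{lem:border}(a) if $kb=1$, and (i) if $kb<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Recall that (R) holds for $a\le\frac12$.

(i) Necessity follows from Theorem~\ref{thm:any}(i). For sufficiency take $m_k\notin S$ with $m_k\to\infty$ and $S-m_k\to S_\infty$. Then $0\notin S_\infty$. Put $\delta:=\pi(2b-1)$ and
\[
 H(x):=-c\,e^{i\pi x}\,\frac{\sin\delta x}{\delta x}=-\frac{c\pi}{2\delta}\int_{2-2b}^{2b}e^{i\pi xs}\,ds .
\]
The values $H(n)$ are real. If $c>1$ is close to $1$, then $|H(n)|<1$ for all integers $n\ne0$. For $y\ge0$ the value $H(iy)$ is real and passes from $-c$ to $0$. Thus Lemma~\ref{lem:model} applies.

(ii) Suppose that $m_k,m_k+1\notin S$ with $m_k\to\infty$. Along a subsequence, $S-m_k\to S_\infty$ with $0,1\notin S_\infty$. Put
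\[
 H(x):=\frac{e^{i\pi x}-1}{2x}+\frac{e^{i\pi x}+1}{2(x-1)}
 =\frac{i\pi}2\int_0^1(1-e^{-i\pi s})e^{i\pi xs}\,ds .
\]
For $n\ne0,1$, the value $H(n)$ is $1/(n-1)$ if $n$ is even and $-1/n$ if $n$ is odd. Hence $H(n)\ge-\frac13$. Moreover,
\[
 H(\tfrac12+iy)=\frac{2ye^{-\pi y}-1}{2y^2+\frac12}
\]
passes from $-2$ to $0$ as $y$ runs over $[0,\infty)$. So $S$ is free by Lemma~\ref{lem:model}.

In the remaining case, $n'-n\le2$ for all large neighbouring $n<n'$ in $S$. For $\si_0=0$ we have $\vt_0(\pi^2n^2)=\pi n/2$, so the corresponding gaps are not long. If $S$ is free, \eqref{eq:obstr} gives $\#(S\cap[0,n])\le\lceil n/2\rceil+1$ for large $n\in S$, and \eqref{eq:count} follows.

Conversely, each difference $n'-n=1$ raises $\#(S\cap[0,n])-n/2$ by $\frac12$, and each difference $2$ leaves it unchanged. So \eqref{eq:count} forces $n'-n=2$ for large $n$, and Lemma~\ref{lem:border} applies.
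\end{proof}

We conclude by showing that the conditions of Theorem~\ref{thm:any}(i) are not sufficient for $a>\frac12$, even when they hold with a margin.

\begin{example}\label{ex:five}
Let $a=\frac{13}{20}$ and $S=\{n\in\bZ_+\mid n\equiv0,1,2\pmod5\}$. Then $D^+(S)=\frac35<2b$, and $n'-n=3>1/b$ infinitely often. We show that $S$ is not free.

Take $\si_0=0$ and a large $n\in5\bZ_+$. Let $x_1<\dots<x_4$ be the numbers $\pi^2j^2$ with $j=n,n+1,n+2,n+5$. Suppose that they are eigenvalues of an extension with at most four eigenvalues in $(x_1,x_4]$. By Lemma~\ref{lem:turns}, $\vt_0$ grows by more than $3\pi$ on $[x_1,x_4]$, so $\vt_X$ grows by less than $\pi$. Hence, for some $\ga$, the function $m:=\tan(\vt_X-\ga)$ has no poles on $[x_1,x_4]$. It extends to a meromorphic function mapping $\bC_+$ into itself.

By L\"owner's theorem~\cite{Lo}, the determinant of the divided differences $(m(x_i)-m(x_j))/(x_i-x_j)$, $i=1,3$, $j=2,4$, is nonnegative. With $m_i:=m(x_i)$ this reads
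\[
 \frac{(m_4-m_1)(m_3-m_2)}{(m_2-m_1)(m_4-m_3)}\le
 \frac{(x_4-x_1)(x_3-x_2)}{(x_2-x_1)(x_4-x_3)} .
\]
As $n\to\infty$, the right-hand side tends to $\frac53$. The left-hand side is the cross-ratio of the directions of the vectors $V=(\cos a\la,-\la\sin a\la)$ at the four points. It therefore tends to
\[
 \frac{\sin5\pi a}{\sin3\pi a}=\frac{\sin(\pi/4)}{\sin(\pi/20)}>4 .
\]
This contradiction shows that Lemma~\ref{lem:obstr} applies to the large multiples of $5$. Since $\frac35>b$, inequality \eqref{eq:obstr} fails for them, and $S$ is not free.
\end{example}

\appendix
\section{Proof of Lemma~\ref{lem:model}}\label{sec:app}

Fix $\si_0$ and $(z_n)\in\fL_S$. Take $N$ as in Lemma~\ref{lem:tail}(a), so large that $z_n\ge1$ and $|\mu_n|\le\pi$ for $n\ge N$. Let $Z$ be a realizable subset of $\{z_n\}$ containing $Z_N$, and let $X\in\cP\cap\cA(Z)$. It suffices to verify condition (a) of Lemma~\ref{lem:insert}, since the finitely many missing points can then be added by induction.

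For any pair $Y$ put $E_Y(\la):=e^{ib\la}(A_Y-iB_Y/\la)$. By \eqref{eq:small}, $E_X(\la)\to1$ as $\Re\la\to+\infty$ in horizontal strips. For real $\omega\in L_2(0,2b)$, the integral $\int_0^{2b}\omega(s)e^{i\la s}\,ds$ equals $E_Y$ for a pair $Y\in\cX$ of comparable norm. Let $Y_k$ correspond to $\omega(s)=2\Re(\eta(s)e^{-i\pi m_ks})$, so that
\begin{equation}\label{eq:Yk}
 E_{Y_k}(\la)=H(\la/\pi-m_k)+\overline{H(-\bar\la/\pi-m_k)} .
\end{equation}
The sequence $Y_k$ tends to zero weakly but not in norm.

The numbers $M_j:=\max_{|x-j|\le1}(|H(x)|+|H'(x)|)$, $j\in\bZ$, form an $\ell_2$-sequence by the Plancherel--P\'olya inequality. Put $\eps_n:=|\mu_n|+|E_X(\la_n)-1|$, so that $\eps_n\to0$. For $n\in S$, $n\ge N$, formula \eqref{eq:Yk} gives
\[
 \Bigl|\frac{E_{Y_k}(\la_n)}{E_X(\la_n)}-H(n-m_k)\Bigr|\le C\,(\eps_nM_{n-m_k}+M_{-n-m_k}).
\]
By dominated convergence, the right-hand side tends to zero in $\ell_2$ as $k\to\infty$. So does the sequence $(\Im H(n-m_k))_{n\in S}$, because $H$ is real on $S_\infty$.

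For $n\ge N$ we have $V(z_n)=\beta_nX(z_n)$ with $|\beta_n|\to1$. Therefore
\[
 \frac{\Delta_{Y_k}(z_n)}{\la_n}=-\beta_n|E_X(\la_n)|^2\,\Im\frac{E_{Y_k}(\la_n)}{E_X(\la_n)} .
\]
At the finitely many other points of $Z$, $Y_k$ tends to zero by weak convergence. Thus the operator $Y\mapsto(\Delta_Y(z_n)/(n+1))_{z_n\in Z}$ sends $Y_k$ to a sequence that tends to zero in $\ell_2$. By Lemma~\ref{lem:tail}(a), the range of this operator has finite codimension and so is closed. Its kernel is $\cT(Z)$. Hence there are $\tilde Y_k\in\cT(Z)$ with $\|\tilde Y_k-Y_k\|\to0$. They tend to zero weakly but not in norm, so $\dim\cT(Z)=\infty$.

For $z_n\in Z$ write $\tilde Y_k(z_n)=\rho_{n,k}X(z_n)$ with $\rho_{n,k}\in\bR$. The estimates above show that $\sup_n|\rho_{n,k}-H(n-m_k)|\to0$. Now $H>-1$ on $S_\infty$, $H$ tends to zero at infinity on $\bR$, and $S-m_k\to S_\infty$. It follows that, for large $k$, all $\rho_{n,k}$ exceed $-1$. Then no pair $X+s\tilde Y_k$, $0\le s\le1$, vanishes at a point of $Z$.

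Finally, $E_{X+\tilde Y_k}(\pi(x+m_k))\to1+H(x)$ locally uniformly in $x\in\bC$. By Hurwitz's theorem, for large $k$ the function $E_{X+\tilde Y_k}$ has a zero $\la$ with $\Re\la>0$ and $\Im\la>0$. At $z=\la^2\in\bC_+$ the second component of $X+\tilde Y_k$ is then $-i\la$ times the first. As $\Im(-i\la)<0$, this cannot happen for a Nevanlinna pair. So $X+\tilde Y_k\notin\cP$, and condition (a) of Lemma~\ref{lem:insert} holds. \qed

\end{document}
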